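\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\lcu}{\mathrm{lcu}}
\newcommand{\sync}{\mathrm{sync}}
\newcommand{\Xs}{X^{\mathrm{s}}}
\newcommand{\Xu}{X^{\mathrm{u}}}
\newcommand{\Vs}{V^{\mathrm{s}}}
\newcommand{\Vu}{V^{\mathrm{u}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finitely Presented Systems]{Finitely Presented Systems: a short proof of the structure theorem for their groupoids and $C^*$-algebras}
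\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley and Stocker showed that the synchronizing ideal and the two synchronizing heteroclinic algebras of a mixing finitely presented system are simple, that their groupoids are amenable, and that the ideal is Morita equivalent to the tensor product of the other two algebras. Their proof passes through a resolving Smale space cover and the theory of Borel equivalence relations. We give a direct proof that uses neither. Simplicity comes from the pigeonhole principle, the Morita equivalence from a single product neighborhood, and amenability from a polynomial growth bound. The last argument needs only expansiveness. It therefore shows that the homoclinic groupoid of every expansive homeomorphism is amenable, which answers a question of Deeley and Stocker.
\end{abstract}

\maketitle

\section*{Introduction}

The asymptotic behavior of a hyperbolic dynamical system can be recorded in \'etale equivalence relations, and hence in $C^*$-algebras. For Smale spaces this was done by Ruelle \cite{Ruelle}, Putnam \cite{Putnam}, and Putnam and Spielberg \cite{PS}. In the mixing case they obtained three simple algebras with amenable groupoids, and the homoclinic algebra is Morita equivalent to the tensor product of the stable and unstable ones. Thomsen \cite{Thomsen} extended the constructions to expansive systems.

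Fried's finitely presented systems \cite{Fried}, which include sofic shifts and pseudo-Anosov maps, lie between Smale spaces and general expansive systems. Deeley and Stocker found that the Smale space picture survives for this class once the homoclinic algebra $A(X,\varphi)$ is replaced by an ideal. This ideal is carried by the synchronizing points, that is, the points with a local product structure. Their main theorem is the following; the notation is recalled in Sections \ref{sec:prelim}--\ref{sec:groupoids}.

\begin{theorem}[{\cite[Theorem 6.10]{DS}}]\label{thm:main}
Let $P$ be a non-empty finite set of synchronizing periodic points in a mixing finitely presented system $(X,\varphi)$. The three groupoids $G^{\lc}_{\sync}(X,\varphi)$, $G^{\lcs}(X,\varphi,P)$, $G^{\lcu}(X,\varphi,P)$ are amenable. Their $C^*$-algebras $\I_{\sync}(X,\varphi)$, $S(X,\varphi,P)$, $U(X,\varphi,P)$ have the following properties.
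\begin{enumerate}[(i)]
\item There is a short exact sequence
\[ 0 \longrightarrow \I_{\sync}(X,\varphi) \longrightarrow A(X,\varphi) \longrightarrow A(X,\varphi)/\I_{\sync}(X,\varphi) \longrightarrow 0. \]
\item The algebras $\I_{\sync}(X,\varphi)$ and $S(X,\varphi,P)\otimes U(X,\varphi,P)$ are Morita equivalent.
\item Each of the three algebras is simple.
\end{enumerate}
\end{theorem}

The proof in \cite{DS} is a reduction to Smale spaces. It starts from Fisher's theorem \cite{Fisher} that $(X,\varphi)$ has almost one-to-one resolving Smale space covers. These covers are shown to be mixing and finite-to-one, and minimality is pushed down along them. For amenability, the Smale space theorem of \cite{PS} is combined with a result on finite index extensions of Borel equivalence relations \cite{JKL} and with the equivalence of Borel and topological amenability \cite{RenaultBorel}. The Morita equivalence is obtained by constructing an equivalence space for one periodic point and then proving independence of $P$. The sequel \cite{DS3} develops the relation with Fisher's covers further, and rests on \cite{DS} and \cite{Fisher}.

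Our goal is a proof that stays inside $X$ and needs none of these steps. It has three parts.
\begin{enumerate}
\item \emph{Minimality.} Cover $X$ by finitely many rectangles, and record which of them meet the local unstable set of a point. Only finitely many records are possible, so every orbit repeats one infinitely often. Together with mixing, this makes the equivalence classes of synchronizing points dense.
\item \emph{Morita equivalence.} Over one product neighborhood, the homoclinic groupoid is the product of the stable and unstable groupoids. By minimality, one neighborhood is enough.
\item \emph{Amenability.} The endpoints of a product of $m$ arrows from a fixed compact set have orbits that are close outside a time interval of length $O(\log m)$. By expansiveness, only polynomially many such products start at a given point.
\end{enumerate}
Apart from the construction of the groupoids, we quote only Fried's adapted metric and four standard facts about groupoid $C^*$-algebras. All are stated in Section \ref{sec:prelim}, and no result of \cite{DS} is assumed. The elementary lemmas on brackets that we share with \cite{DS} are proved again, and identified where they occur.

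That slow growth forces amenability is known. See \cite[Proposition 3.2.32]{ADR} for measured groupoids, and Austad and B\"onicke \cite{AB} for \'etale groupoids, where an earlier result for compactly generated ample groupoids is credited to Nekrashevych. We include a short variant of the argument of \cite{AB}. To our knowledge, what is new here is the pigeonhole proof of minimality and the use of the growth bound for these groupoids. That bound does not involve finite presentation, so it also settles the amenability problem posed in the introduction of \cite{DS}: the homoclinic groupoid of every expansive system is amenable (Theorem \ref{thm:amenable}).

Section \ref{sec:prelim} fixes notation and lists the quoted results. Section \ref{sec:local} treats the bracket and synchronizing points. In Section \ref{sec:groupoids} we define the groupoids, describe them over a product neighborhood, and prove amenability. Finite presentation and mixing enter only in Section \ref{sec:fp}, where Theorem \ref{thm:main} is proved.

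\section{Preliminaries}\label{sec:prelim}

\subsection{Expansive dynamical systems}

Throughout, $\varphi$ is a homeomorphism of a compact metric space $(X,d)$, and $B_r(x)$ denotes an open ball. We always assume that $\varphi$ is \emph{expansive}: for some $\eps_X>0$, no two distinct points satisfy $d(\varphi^n x,\varphi^n y)\le\eps_X$ for all $n\in\Z$. The system is \emph{irreducible} if for all non-empty open $O,O'$ the set $\varphi^n(O)$ meets $O'$ for some $n>0$, and \emph{mixing} if this happens for all large $n$. It is \emph{finitely presented} if there are a shift of finite type $(\Sigma,\sigma)$ and a continuous surjection $\pi:\Sigma\to X$ with $\pi\circ\sigma=\varphi\circ\pi$.

The local stable and unstable sets are the compact sets
\begin{align*}
\Xs(x,\delta)&=\{y \mid d(\varphi^{n}x,\varphi^{n}y)\le\delta \text{ for all } n\ge0\},\\
\Xu(x,\delta)&=\{y \mid d(\varphi^{-n}x,\varphi^{-n}y)\le\delta \text{ for all } n\ge0\}.
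\end{align*}
The global sets $\Xs(x)$ and $\Xu(x)$ consist of the points $y$ with $d(\varphi^nx,\varphi^ny)\to0$ as $n\to+\infty$ and as $n\to-\infty$, respectively. Their unions over $x\in P$ are written $\Xs(P)$ and $\Xu(P)$.

By \cite[Lemma 2]{Fried}, there are a compatible metric $d$ and constants $\eta>0$ and $0<\lambda<1$ such that $d(\varphi x,\varphi y)\le\lambda d(x,y)$ for $y\in\Xs(x,\eta)$, and $d(\varphi^{-1}x,\varphi^{-1}y)\le\lambda d(x,y)$ for $y\in\Xu(x,\eta)$. As in \cite{DS}, we work with such an \emph{adapted metric}. Fix
\[ \eps=\tfrac12\min\{\eta,\eps_X\}. \]
For $n\ge0$ we then have
\begin{equation}\label{eq:contract}
\begin{aligned}
d(\varphi^{n}x,\varphi^{n}y)&\le\lambda^n d(x,y) &&\text{if } y\in\Xs(x,2\eps),\\
d(\varphi^{-n}x,\varphi^{-n}y)&\le\lambda^n d(x,y) &&\text{if } y\in\Xu(x,2\eps).
\end{aligned}
\end{equation}
Also, by uniform continuity, for each $\rho>0$ there is $\delta>0$ such that for all $x$
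\begin{equation}\label{eq:move}
\varphi^{\pm1}(\Xs(x,\delta))\subseteq\Xs(\varphi^{\pm1}x,\rho),\qquad
\varphi^{\pm1}(\Xu(x,\delta))\subseteq\Xu(\varphi^{\pm1}x,\rho).
\end{equation}

Replacing $\varphi$ by $\varphi^{-1}$ preserves all our hypotheses and exchanges the stable and unstable notions. We refer to this as \emph{time reversal}.

\subsection{\'Etale equivalence relations}

Our groupoids are equivalence relations with a second countable, locally compact, Hausdorff, \'etale topology. For such a groupoid $G$ and an open set $W$ of units, put $G|_W=G\cap(W\times W)$. We call $G$ \emph{minimal} if every equivalence class is dense in the unit space. We use four standard facts.
\begin{enumerate}
\item[(G1)] If $W$ is a union of classes, then $C^*_r(G|_W)$ is an ideal of $C^*_r(G)$ \cite[Proposition II.4.5]{Renault}.
\item[(G2)] If $G$ is minimal, then $C^*_r(G)$ is simple \cite[Proposition II.4.6]{Renault}.
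\item[(G3)] If $W$ meets every class, then $G|_W$ and $G$ are equivalent groupoids, and $C^*_r(G|_W)$ and $C^*_r(G)$ are Morita equivalent \cite{MRW,SW}.
\item[(G4)] $C^*_r(G\times H)\cong C^*_r(G)\otimes C^*_r(H)$, with the minimal tensor product. This holds because the regular representations of $G\times H$ are the tensor products of those of $G$ and $H$.
\end{enumerate}

In this setting the definition of topological amenability \cite[Section 2.2]{ADR} takes the following form. Sums over $z$ run over the equivalence class of $x$.

\begin{definition}\label{def:amenable}
The groupoid $G$ is \emph{amenable} if for every compact $C\subseteq G$ and every $\kappa>0$ there is a continuous $g:G\to[0,\infty)$ such that $\sum_z g(x,z)=1$ for every unit $x$, and $\sum_z|g(x,z)-g(y,z)|\le\kappa$ for every $(x,y)\in C$.
\end{definition}

\section{Local Product Structure}\label{sec:local}

The material in this section comes from \cite{Fried} and \cite[Sections 2 and 3.1]{DS}. We prove the few facts that we need.

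\subsection{The Bracket Map}

Let $D_\delta$ be the set of pairs $(x,y)$ for which $\Xs(x,\delta)\cap\Xu(y,\delta)$ is non-empty. The orbits of two points of $\Xs(x,\eps)\cap\Xu(y,\eps)$ stay within $2\eps\le\eps_X$ of each other. So for $(x,y)\in D_\eps$ this intersection is a single point, denoted $[x,y]$. The graph of the bracket is a closed subset of the compact space $X^3$. Hence $D_\eps$ is closed and the bracket is continuous. Note that $[x,x]=x$, and that time reversal swaps the two arguments.

\subsection{The Stable/Unstable Topologies}

Call $O\subseteq X$ \emph{u-open} if for every $x\in O$ there is $\delta>0$ with $\Xu(x,\delta)\subseteq O$. These sets form the \emph{u-topology}, which is finer than the metric topology. By \eqref{eq:move}, $\varphi$ is a homeomorphism for it. The \emph{s-topology} is defined by time reversal. Topological terms without a prefix refer to the metric.

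\begin{lemma}\label{lem:top}
Let $x\in X$ and $0<\delta\le\eps$.
\begin{enumerate}[(i)]
\item The set $\Xu(x,\eps)\cap B_\delta(x)$ is u-open and is contained in $\Xu(x,\delta)$.
\item On $\Xu(x,\eps)$, the u-topology and the metric topology agree.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y,z\in\Xu(x,\eps)$, then $z\in\Xu(y,2\eps)$, so $z\in\Xu(y,d(y,z))$ by \eqref{eq:contract}. This gives (ii). It also shows that any $y\in\Xu(x,\eps)\cap B_\delta(x)$ lies in $\Xu(x,d(x,y))\subseteq\Xu(x,\delta)$. Hence $\Xu(y,r)\subseteq\Xu(x,\eps)\cap B_\delta(x)$ whenever $r<\delta-d(x,y)$, which gives (i).
\end{proof}

Thus the sets $\Xu(x,\delta)$ form a base of u-neighborhoods of $x$. For a finite set $P$ of periodic points, we give $\Xu(P)$ the u-topology and $\Xs(P)$ the s-topology. These are the inductive limit topologies of \cite{Thomsen,DS}. Indeed, $\Xu(p)$ is the increasing union of the u-open sets $\varphi^N\big(\Xu(\varphi^{-N}p,\eps)\cap B_\eps(\varphi^{-N}p)\big)$, and on each of them the u-topology is the metric one.

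\subsection{Synchronizing Points}

\begin{definition}
A point $x$ is \emph{synchronizing} if $D_\eps$ is a neighborhood of $(x,x)$ in $X\times X$. The set of such points is $X_{\sync}$.
\end{definition}

If $x$ is synchronizing and $\delta>0$, then continuity of the bracket and \eqref{eq:contract} give
\begin{equation}\label{eq:fine}
[y,z]\in\Xs(y,\delta)\cap\Xu(z,\delta)\quad\text{for all $y,z$ sufficiently close to $x$.}
\end{equation}
The same reasoning applies with any positive constant at most $\min\{\eta,\eps_X/2\}$ in place of $\eps$, so our definition agrees with \cite[Definition 3.2]{DS}. The set $X_{\sync}$ is open, and $\varphi(X_{\sync})=X_{\sync}$ by \eqref{eq:move} and \eqref{eq:fine}. If $p$ is periodic, then the orbit of any point of $\Xs(p)\cup\Xu(p)$ comes arbitrarily close to $p$. Therefore
\begin{equation}\label{eq:leaves}
\Xs(P)\cup\Xu(P)\subseteq X_{\sync}
\end{equation}
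whenever $P$ consists of synchronizing periodic points.

\begin{definition}\label{def:small}
An open set $V$ is \emph{small} if there is an open set $B\supseteq V$ of diameter less than $\eps$ with $B\times B\subseteq D_\eps$ and $[V,V]\subseteq B$.
\end{definition}

Such a set $B$ lies in $X_{\sync}$. By continuity of the bracket, every synchronizing point $x$ has a small neighborhood $V$. Given $x$ and $V$, we write
\[ \Vu=V\cap\Xu(x,\eps),\qquad \Vs=V\cap\Xs(x,\eps). \]
By Lemma \ref{lem:top}, these sets are u-open and s-open, respectively.

\begin{lemma}\label{lem:chart}
If $V$ is a small neighborhood of $x$, then the bracket is a homeomorphism from $\Vu\times\Vs$ onto an open neighborhood $[\Vu,\Vs]\subseteq X_{\sync}$ of $x$.
\end{lemma}
\begin{proof}
Let $B$ be as in Definition \ref{def:small}. The map $h(z)=([z,x],[x,z])$ is continuous on $B$ and takes values in $\Xu(x,\eps)\times\Xs(x,\eps)$. For $z\in B$ and $(u,s)\in\Vu\times\Vs$, each of the equations $z=[u,s]$ and $h(z)=(u,s)$ says precisely that $z\in\Xs(u,\eps)\cap\Xu(s,\eps)$. Since $[\Vu,\Vs]\subseteq B$, it follows that $[\Vu,\Vs]$ is the open set $h^{-1}(V\times V)$, and that $h$ inverts the bracket there.
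\end{proof}

\section{Groupoids}\label{sec:groupoids}

\subsection{The Local Conjugacy Relations}

The following notions are due to Thomsen \cite{Thomsen}.

\begin{definition}\label{def:lc}
For a bijection $\gamma:O\to O'$ between subsets of $X$, put
\[ \Delta_n(\gamma)=\sup_{z\in O}d(\varphi^nz,\varphi^n\gamma(z)). \]
We call $\gamma$
\begin{enumerate}[(i)]
\item a \emph{local conjugacy} if it is a homeomorphism between open sets and $\Delta_n(\gamma)\to0$ as $|n|\to\infty$;
\item a \emph{stable local conjugacy} if it is a u-homeomorphism between u-open sets and $\Delta_n(\gamma)\to0$ as $n\to+\infty$;
\item an \emph{unstable local conjugacy} if it is an s-homeomorphism between s-open sets and $\Delta_n(\gamma)\to0$ as $n\to-\infty$.
\end{enumerate}
We write $x\sim_{\lc}y$, $x\sim_{\lcs}y$, or $x\sim_{\lcu}y$ if a map of the corresponding kind sends $x$ to $y$.
\end{definition}

Each kind of map is closed under restriction, inversion, composition, and conjugation by $\varphi^{\pm1}$. So we have three $\varphi$-invariant equivalence relations on $X$.

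\begin{remark}
In \cite[Definition 4.7]{DS}, a stable local conjugacy is written as an embedding $\Xu(x,\delta)\to\Xu(y,\delta')$. Its image has to be understood as a neighborhood of $y$, as in Thomsen's definition, for the relation to be symmetric and \'etale. By Lemma \ref{lem:top}, this gives the relation above.
\end{remark}

Let $G^{\lc}(X,\varphi)$ be the relation $\sim_{\lc}$ on $X$, and let $G^{\lc}_{\sync}(X,\varphi)$ be its restriction to $X_{\sync}$. For a finite set $P$ of periodic points, let $G^{\lcs}(X,\varphi,P)$ be the restriction of $\sim_{\lcs}$ to $\Xu(P)$, and let $G^{\lcu}(X,\varphi,P)$ be the restriction of $\sim_{\lcu}$ to $\Xs(P)$. We usually drop the arguments. In each case the graphs of the relevant local conjugacies form a base for the topology, and each graph projects homeomorphically onto its domain. This makes the four relations \'etale equivalence relations as in Section \ref{sec:prelim}; see \cite[Chapters 1 and 4]{Thomsen}. Their reduced $C^*$-algebras are, in order,
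\[ A(X,\varphi),\qquad \I_{\sync}(X,\varphi),\qquad S(X,\varphi,P),\qquad U(X,\varphi,P). \]

We will produce stable local conjugacies by sliding one local unstable set onto another along stable sets. Put
\[ E(x,y)=\{z\in\Xu(x,\eps)\mid (z,y)\in D_\eps\}. \]

\begin{lemma}\label{lem:slide}
If $E(x,y)$ is a u-neighborhood of $x$ and $E(y,x)$ is a u-neighborhood of $[x,y]$, then $x\sim_{\lcs}[x,y]$.
\end{lemma}
\begin{proof}
For $z\in E(x,y)$ let $h(z)=[z,y]$. Then $z\in\Xs(h(z),\eps)\cap\Xu(x,\eps)$, so $h(z)\in E(y,x)$ and $[h(z),x]=z$. By symmetry, $h:E(x,y)\to E(y,x)$ is a homeomorphism with inverse $[\,\cdot\,,x]$. It is a u-homeomorphism by Lemma \ref{lem:top}(ii). Let $O$ and $O'$ be the u-interiors of $E(x,y)$ and $E(y,x)$. Then $h$ maps the u-open set $O\cap h^{-1}(O')$, which contains $x$, onto the u-open set $h(O)\cap O'$. Finally, $\Delta_n(h)\le\lambda^n\eps$ for $n\ge0$ by \eqref{eq:contract}.
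\end{proof}

\subsection{Local Conjugacy and Synchronizing Points}

The next three lemmas correspond to Lemma 4.11 and Propositions 4.6 and 4.10 of \cite{DS}. The proofs use the same maps, which go back to the Smale space case \cite{Ruelle,Putnam}.

\begin{lemma}\label{lem:small}
If $y$ and $z$ lie in a common small open set, then $y\sim_{\lcs}[y,z]\sim_{\lcu}z$.
\end{lemma}
\begin{proof}
Let $B$ be as in Definition \ref{def:small}. The sets $B\cap\Xu(y,\eps)\subseteq E(y,z)$ and $B\cap\Xu(z,\eps)\subseteq E(z,y)$ are u-open by Lemma \ref{lem:top}(i). They contain $y$ and $[y,z]$, respectively. Lemma \ref{lem:slide} gives the first relation, and time reversal gives the second.
\end{proof}

\begin{lemma}\label{lem:split}
If $x\sim_{\lc}y$, then $x\sim_{\lcs}y$ and $x\sim_{\lcu}y$. If in addition $x$ is synchronizing, then so is $y$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a local conjugacy with $\gamma(x)=y$, and let $\rho>0$. We claim that $x$ has a neighborhood $O$ such that, for $z,z'\in O$,
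\begin{equation}\label{eq:preserve}
\begin{aligned}
z'\in\Xs(z,\rho/3)&\implies\gamma(z')\in\Xs(\gamma(z),\rho),\\
z'\in\Xu(z,\rho/3)&\implies\gamma(z')\in\Xu(\gamma(z),\rho).
\end{aligned}
\end{equation}
Choose $N$ with $\Delta_n(\gamma)\le\rho/3$ for $|n|>N$. By continuity, choose $O$ in the domain of $\gamma$ so that $\varphi^n\gamma(O)$ has diameter at most $\rho$ for $|n|\le N$. This handles the times $|n|\le N$, and the triangle inequality handles the others.

Taking $z=x$ in \eqref{eq:preserve} shows that $\gamma$ is s-continuous and u-continuous at $x$. The same holds at every point of its domain, and for $\gamma^{-1}$. Hence $\gamma$ is itself both a stable and an unstable local conjugacy.

Now let $x$ be synchronizing and take $\rho=\eps$. By \eqref{eq:fine}, there is an open neighborhood $O'\subseteq O$ of $x$ with $[z,z']\in O\cap\Xs(z,\eps/3)\cap\Xu(z',\eps/3)$ for all $z,z'\in O'$. By \eqref{eq:preserve}, $\gamma([z,z'])\in\Xs(\gamma(z),\eps)\cap\Xu(\gamma(z'),\eps)$. Thus $D_\eps$ contains the neighborhood $\gamma(O')\times\gamma(O')$ of $(y,y)$.
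\end{proof}

\begin{lemma}\label{lem:join}
Let $V$ and $W$ be small neighborhoods of $x$ and $y$. Let $\alpha$ be a stable local conjugacy from a subset of $\Vu$ into $W^{\mathrm u}$, and let $\beta$ be an unstable local conjugacy from a subset of $\Vs$ into $W^{\mathrm s}$. Then
\[ [\alpha,\beta]:\ [u,s]\longmapsto[\alpha(u),\beta(s)] \]
is a local conjugacy. Consequently, two synchronizing points are $\sim_{\lc}$-equivalent if and only if they are both $\sim_{\lcs}$-equivalent and $\sim_{\lcu}$-equivalent.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:top}(ii) and \ref{lem:chart}, $[\alpha,\beta]$ is a homeomorphism between open sets. Since $[u,s]\in\Xs(u,\eps)$ and $[\alpha(u),\beta(s)]\in\Xs(\alpha(u),\eps)$, we get from \eqref{eq:contract} that
\[ \Delta_n([\alpha,\beta])\le\Delta_n(\alpha)+2\lambda^n\eps\qquad(n\ge0). \]
Likewise $\Delta_{-n}([\alpha,\beta])\le\Delta_{-n}(\beta)+2\lambda^n\eps$. So $[\alpha,\beta]$ is a local conjugacy.

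If $x\sim_{\lcs}y$ and $x\sim_{\lcu}y$, then by restriction we can find $\alpha$ and $\beta$ as in the statement with $\alpha(x)=\beta(x)=y$. Then $[\alpha,\beta]$ sends $x$ to $y$. The converse is Lemma \ref{lem:split}.
\end{proof}

We can now state the local form of the Morita equivalence, which for Smale spaces is due to Putnam \cite{Putnam}.

\begin{proposition}\label{prop:product}
Let $V$ be a small neighborhood of a point $p\in P$, and let $R=[\Vu,\Vs]$. The bracket induces an isomorphism of topological groupoids
\[ (G^{\lcs}\times G^{\lcu})|_{\Vu\times\Vs}\ \cong\ G^{\lc}_{\sync}|_R. \]
\end{proposition}
\begin{proof}
The bracket identifies the unit spaces by Lemma \ref{lem:chart}. By Lemma \ref{lem:small} we have $u\sim_{\lcs}[u,s]\sim_{\lcu}s$ for all $(u,s)\in\Vu\times\Vs$. So Lemma \ref{lem:join} gives
\[ [u,s]\sim_{\lc}[u',s']\iff u\sim_{\lcs}u'\ \text{ and }\ s\sim_{\lcu}s', \]
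and we have an algebraic isomorphism. It carries each basic open set $\operatorname{graph}(\alpha)\times\operatorname{graph}(\beta)$ onto the open set $\operatorname{graph}([\alpha,\beta])$. When graphs are identified with their domains, the map between these two sets is the bracket. Hence the isomorphism is a bijective local homeomorphism.
\end{proof}

\subsection{Amenability}

In this subsection $(X,\varphi)$ is any expansive system, $P$ is any finite set of periodic points, and $G$ is any one of $G^{\lc}$, $G^{\lc}_{\sync}$, $G^{\lcs}$, $G^{\lcu}$. For $L\subseteq G$, let $L^m$ be the set of products of $m$ elements of $L$.

\begin{lemma}\label{lem:growth}
For each compact $L\subseteq G$ there are constants $c$ and $k$ such that
\[ \#\{z\mid(x,z)\in L^m\}\le c\,m^k\qquad\text{for all units $x$ and all $m\ge1$.} \]
\end{lemma}
\begin{proof}
Partition $X$ into finitely many cells of diameter at most $\eps_X$, say $b$ of them.

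First let $G$ be $G^{\lc}$ or $G^{\lc}_{\sync}$. Finitely many graphs of local conjugacies cover $L$. So there is $N\ge1$ such that $d(\varphi^ny,\varphi^ny')\le\eps$ whenever $(y,y')\in L$ and $|n|\ge N$. By \eqref{eq:contract}, this distance is in fact at most $\lambda^{|n|-N}\eps$. Put $N_m=N+\lceil\log m/\log(1/\lambda)\rceil$. For $(x,z)\in L^m$, the triangle inequality gives
\begin{equation}\label{eq:window}
d(\varphi^nx,\varphi^nz)\le m\lambda^{|n|-N}\eps\le\eps\qquad\text{for }|n|\ge N_m.
\end{equation}
Since $2\eps\le\eps_X$, expansiveness shows that $z$ is determined by $x$ and the cells containing $\varphi^nz$ for $|n|<N_m$. So there are at most $b^{2N_m}\le b^{2N+2}m^k$ such points $z$, where $k=2\log b/\log(1/\lambda)$.

For $G=G^{\lcs}$, the same argument gives \eqref{eq:window} for $n\ge N_m$. The point $z$ lies in the projection of $L$ to the second coordinate. This projection is u-compact, so it is covered by a fixed finite family of sets $\Xu(a,\eps)$. The orbits of two points in one such set are within $2\eps$ at all times $n\le0$. Hence $z$ is determined by $x$, a member of the family containing $z$, and the cells containing $\varphi^nz$ for $0<n<N_m$. This again gives a polynomial bound. Time reversal deals with $G^{\lcu}$.
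\end{proof}

We now normalize exponentially decaying weights, as Austad and B\"onicke do in \cite[Theorem 3.5]{AB}. Truncated convolution powers take the place of their continuous length function.

\begin{theorem}\label{thm:amenable}
For every expansive system and every finite set $P$ of periodic points, the groupoids $G^{\lc}$, $G^{\lc}_{\sync}$, $G^{\lcs}$, and $G^{\lcu}$ are amenable.
\end{theorem}
\begin{proof}
Let $C\subseteq G$ be compact; we may assume $C=C^{-1}$. Choose a non-negative $f\in C_c(G)$ equal to $1$ on $C$, and let $L$ be its support. Let $f^{*0}$ be the indicator function of the unit space, which is open and closed in $G$. Put
\[ f^{*(m+1)}(x,z)=\sum_y f(x,y)f^{*m}(y,z),\qquad f_m=\min\{1,f^{*m}\}. \]
For $m\ge1$, the function $f_m$ is continuous and supported in the compact set $L^m$. For $m\ge0$ and $(x,y)\in C$, we have $f_{m+1}(x,z)\ge f_m(y,z)$.

Fix $0<t<1$ and define
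\[ F=\sum_{m\ge0}t^mf_m,\qquad Z(x)=\sum_zF(x,z)=1+\sum_{m\ge1}t^m\sum_zf_m(x,z). \]
Each inner sum is continuous in $x$ because $G$ is \'etale, and is at most $c\,m^k$ by Lemma \ref{lem:growth}. So both series in $m$ converge uniformly. Thus $g(x,z)=F(x,z)/Z(x)$ is continuous, and $\sum_zg(x,z)=1$.

Let $(x,y)\in C$. Then $F(x,z)\ge tF(y,z)$ for all $z$. Since $(y,x)\in C$ as well, we also have $Z(y)\ge tZ(x)$. Hence $g(x,z)\ge t^2g(y,z)$, and
\[ \sum_z|g(x,z)-g(y,z)|=2\sum_z\max\{0,\,g(y,z)-g(x,z)\}\le2(1-t^2). \]
Taking $t$ close to $1$ verifies Definition \ref{def:amenable}.
\end{proof}

In particular all four $C^*$-algebras are nuclear \cite[Corollary 6.2.14]{ADR}, so the choice of tensor product in Theorem \ref{thm:main} is immaterial.

\section{The Homoclinic Algebra of a Finitely Presented System}\label{sec:fp}

\subsection{Density of Equivalence Classes}

The next lemma is the only place where the proof of Theorem \ref{thm:main} uses finite presentation. The cover by rectangles is Fried's \cite{Fried}. Keeping track of a set of rectangles imitates the subset construction for sofic shifts, by which one sees that there are finitely many follower sets \cite[Chapter 3]{LM}. This is also the classical route to resolving covers, which Fisher \cite{Fisher} obtained for finitely presented systems. We need only the finiteness, and construct no cover.

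\begin{lemma}\label{lem:types}
A finitely presented system has a finite partition such that, whenever $x$ and $y$ lie in the same part, $[x,y]$ is defined and $x\sim_{\lcs}[x,y]$.
\end{lemma}
\begin{proof}
Let $\delta=\eps/3$, and let $\pi:\Sigma\to X$ be a factor map from a shift of finite type. Choose $k$ larger than the lengths of the forbidden words defining $\Sigma$, and so large that sequences agreeing in the coordinates $-k,\dots,k$ have images within $\delta$. Let $\mathcal Q$ be the finite cover of $X$ by the images of the cylinder sets on these coordinates. If $\xi$ and $\zeta$ lie in one such cylinder, then the sequence equal to $\xi$ in the coordinates $n\ge-k$ and to $\zeta$ in the coordinates $n\le k$ belongs to $\Sigma$. Its image lies in $\Xs(\pi\xi,\delta)\cap\Xu(\pi\zeta,\delta)$. Therefore
\[ Q\times Q\subseteq D_\delta\qquad\text{for every }Q\in\mathcal Q. \]

For each $x$ choose $Q_x\in\mathcal Q$ containing $x$, and partition $X$ according to the value of the pair
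\[ \big(Q_x,\ \{Q\in\mathcal Q\mid Q\cap\Xu(x,2\delta)\ne\emptyset\}\big). \]
Let $x$ and $y$ lie in the same part. Since $Q_x=Q_y$, the point $[x,y]$ is defined and lies in $\Xu(y,\delta)$. Given $z\in\Xu(x,2\delta)$, the set $Q_z$ meets $\Xu(x,2\delta)$, so it also contains a point $w\in\Xu(y,2\delta)$. Then
\[ [z,w]\in\Xs(z,\delta)\cap\Xu(w,\delta)\subseteq\Xs(z,\eps)\cap\Xu(y,\eps). \]
This proves $\Xu(x,2\delta)\subseteq E(x,y)$, and by symmetry $\Xu(y,2\delta)\subseteq E(y,x)$. By Lemma \ref{lem:top}(i), these sets are u-neighborhoods of $x$ and of $[x,y]$, respectively. Now apply Lemma \ref{lem:slide}.
\end{proof}

The forward orbit of a synchronizing point may accumulate only at non-synchronizing points, as happens for $\dots111000\dots$ in the even shift. Lemma \ref{lem:types} lets us slide infinitely many points of such an orbit back into a compact subset of $X_{\sync}$. After that, the usual argument with mixing and the bracket applies; compare \cite[Lemma 4.15]{DS}, where it is credited to Putnam.

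\begin{proposition}\label{prop:dense}
Let $(X,\varphi)$ be mixing and finitely presented, and let $x\in X_{\sync}$. Then the $\sim_{\lcs}$-class and the $\sim_{\lcu}$-class of $x$ are dense in $X$.
\end{proposition}
\begin{proof}
By time reversal it is enough to treat $\sim_{\lcs}$. By \eqref{eq:contract}, the set $\varphi^{-n}(\Xu(\varphi^nx,\eps))$ lies within distance $\lambda^n\eps$ of $x$. Since $X_{\sync}$ is open and $\varphi$-invariant, $\Xu(\varphi^nx,\eps)\subseteq X_{\sync}$ for all large $n$. Choose an infinite set $I$ of such $n$ for which the points $\varphi^nx$ lie in a single part of the partition in Lemma \ref{lem:types}. Let $y$ be one of these points. For $n\in I$, the point $w_n=[\varphi^nx,y]$ satisfies
\[ \varphi^nx\sim_{\lcs}w_n\in\Xu(y,\eps)\subseteq X_{\sync}. \]
The compact set $\Xu(y,\eps)$ is covered by finitely many small open sets. Passing to an infinite subset of $I$, we may assume that one small open set $V$ contains every $w_n$.

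Let $a\in X$ and $r>0$. By mixing, there are $n\in I$ and $v\in B_r(a)$ with $\lambda^n\eps<r$ and $\varphi^nv\in V$. Put $z=\varphi^{-n}[w_n,\varphi^nv]$. Lemma \ref{lem:small} gives $\varphi^nz\sim_{\lcs}w_n\sim_{\lcs}\varphi^nx$, so $z\sim_{\lcs}x$. Since $\varphi^nz\in\Xu(\varphi^nv,\eps)$, we have $d(z,v)\le\lambda^n\eps<r$. Hence $z\in B_{2r}(a)$.
\end{proof}

\begin{corollary}\label{cor:minimal}
Under the hypotheses of Theorem \ref{thm:main}, the groupoids $G^{\lc}_{\sync}$, $G^{\lcs}$, and $G^{\lcu}$ are minimal.
\end{corollary}
\begin{proof}
Let $x$ and $y$ be units of one of these groupoids. Both are synchronizing, by \eqref{eq:leaves}. By Proposition \ref{prop:dense}, there are sequences $a_i\to y$ and $b_i\to y$ in a small neighborhood of $y$ with $a_i\sim_{\lcs}x\sim_{\lcu}b_i$. The points $[a_i,b_i]$ are synchronizing, and Lemmas \ref{lem:small} and \ref{lem:join} give
\[ x\sim_{\lc}[a_i,b_i],\qquad x\sim_{\lcs}[a_i,y],\qquad x\sim_{\lcu}[y,b_i]. \]
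All three sequences converge to $y$. The second lies in $\Xu(y,\eps)\subseteq\Xu(y)$, so it converges in the u-topology by Lemma \ref{lem:top}(ii). Likewise the third lies in $\Xs(y)$ and converges in the s-topology. In each case, $y$ is in the closure of the class of $x$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The three groupoids are amenable by Theorem \ref{thm:amenable}. The open set $X_{\sync}$ is a union of $\sim_{\lc}$-classes by Lemma \ref{lem:split}, so (G1) gives (i). Corollary \ref{cor:minimal} and (G2) give (iii).

For (ii), choose any $p\in P$ and a small neighborhood $V$ of $p$, and put $R=[\Vu,\Vs]$. By Corollary \ref{cor:minimal}, the open set $R$ meets every class of $G^{\lc}_{\sync}$, and the open set $\Vu\times\Vs$ meets every class of $G^{\lcs}\times G^{\lcu}$. Write $\sim_M$ for Morita equivalence. By (G3), Proposition \ref{prop:product}, and (G4),
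\begin{align*}
\I_{\sync}(X,\varphi)&\sim_M C^*_r\big(G^{\lc}_{\sync}|_R\big)\cong C^*_r\big((G^{\lcs}\times G^{\lcu})|_{\Vu\times\Vs}\big)\\
&\sim_M C^*_r(G^{\lcs}\times G^{\lcu})\cong S(X,\varphi,P)\otimes U(X,\varphi,P).\qedhere
\end{align*}
\end{proof}

\subsection{Existence of Synchronizing Periodic Points}

The proof above does not use the density of periodic points \cite[Corollary 3.9]{DS}. That result is what guarantees that sets $P$ as in Theorem \ref{thm:main} exist, so we close with a proof of it. The argument is Bowen's shadowing construction \cite[Chapter 3]{Bowen}, arranged so that every bracket is taken near one point.

\begin{proposition}
Every finitely presented system has a synchronizing point. In an irreducible expansive system with a synchronizing point, the synchronizing periodic points are dense.
\end{proposition}
\begin{proof}
In the finite cover $\mathcal Q$ from the proof of Lemma \ref{lem:types}, some closure $\overline Q$ has an interior point. This point is synchronizing because $\overline Q\times\overline Q\subseteq D_\eps$.

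For the second claim, irreducibility makes the open invariant set $X_{\sync}$ dense. So it suffices to approximate a given $x\in X_{\sync}$ by periodic points. Let $0<\delta\le\eps/3$, and use \eqref{eq:fine} to choose $0<r\le\delta/2$ with $B_{2r}(x)\times B_{2r}(x)\subseteq D_\delta$. Repeated use of irreducibility shows that $B_r(x)$ returns to itself at arbitrarily large times. Choose $y$ and $n$ with $y,\varphi^ny\in B_r(x)$ and $\lambda^n\delta\le r$; in particular $\lambda^n\le1/2$. Define
\[ z_0=y,\qquad z_{k+1}=\varphi^{-n}[z_k,\varphi^ny]. \]
Inductively $\varphi^nz_k\in\Xu(\varphi^ny,\delta)$, so $d(z_k,y)\le r$ and the next bracket is defined. Moreover $\varphi^nz_{k+1}\in\Xs(z_k,\delta)$. For $0\le j\le k$ and $0\le i<n$, it follows from \eqref{eq:contract} that
\[ d(\varphi^{jn+i}z_k,\varphi^iy)\le d(\varphi^{jn+i}z_k,\varphi^iz_{k-j})+\delta\le\sum_{l\ge0}\lambda^{ln}\delta+\delta\le3\delta. \]
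A limit point $q$ of the sequence $\varphi^{kn}z_{2k}$ therefore satisfies $d(\varphi^{jn+i}q,\varphi^iy)\le3\delta$ for all $j\in\Z$ and $0\le i<n$. The orbits of $q$ and $\varphi^nq$ stay within $6\delta\le\eps_X$, so $\varphi^nq=q$. Finally, $d(q,x)<4\delta$.
\end{proof}

\end{document}
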